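\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Maintheorem}[Theorem]{Main Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mo}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\GBr}{\mathrm{GBr}}
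\newcommand{\DD}{\mathrm{DD}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\kind}{\mathfrak{k}}
\newcommand{\oclass}{\mathfrak{or}}
\newcommand{\SC}{\mathfrak{S}}
\newcommand{\stimes}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{The Clifford Algebra Bundle on Loop Space as a Transgression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to isomorphism, the bundle of Clifford von Neumann algebras on the loop space of a Riemannian manifold, with no assumption on dimension or orientability. Its graded Brauer class is the transgression of the tangent bundle in a Postnikov truncation of real $K$-theory, and its characteristic classes are given by closed integral formulas. The $K$-theoretic formula holds for every real vector bundle over every bundle of circles, orientable or not. This yields the exact obstruction to a loop space spinor bundle that is equivariant under rotations and reflections.
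\end{abstract}

\keywords{loop spaces; Clifford algebra; graded Brauer group; transgression; string geometry}
\subjclass[2020]{15A66; 53C27; 19L50; 46L40}

\maketitle

\section{Introduction}

The Morita class of the complex Clifford algebra bundle of a Euclidean vector bundle $V$ is given by the parity of the rank, by $w_1(V)$, and by the integral Bockstein $\beta w_2(V)$ \cite{DK}. This holds for every $V$. In this paper we prove a loop space counterpart of the same generality.

For a loop $\gamma$ in a manifold $X$, the Clifford algebra of $L^2(S^1,\gamma^*V)$ has a natural completion to a super factor of type~I. These completions form a bundle $\A_V$ over the smooth loop space $\LL X$. Twisting by the M\"obius bundle $\Mo\to S^1$ gives a second bundle $\A_V^{\Mo}$. Such bundles are classified by their kind $\kind\in H^0(\LL X,\Z_2)$, their orientation class $\oclass\in H^1(\LL X,\Z_2)$ and their Dixmier--Douady class $\DD\in H^3(\LL X,\Z)$. Ludewig \cite{L1} constructed them for the tangent bundle of an \emph{oriented} manifold, and proved in \emph{dimension at least five} that
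\begin{equation}\label{Old}
 \oclass(\A_{TX})=\tau(w_2(X)),\qquad 2\cdot\DD(\A_{TX})=\tau(p_1(X)),
\end{equation}
where $\tau$ is transgression. He also identified $\DD(\A_{TX})$ itself, in terms of a class whose existence follows from a computation of $H^3(B\LL\SO(d),\Z)$. The bound on the dimension can be removed by stabilization. Orientability is a more serious matter, as \eqref{Old} is false without it (Example~\ref{ExRP}).

The general answer uses the truncation $R=ko\langle0\cdots4\rangle$ of connective real $K$-theory. Every $V$ has a class $[V]\in R^0(X)$, and $[V]$ equals the rank of $V$ precisely when $V$ admits a string structure. Integration over the circle, with its invariant framing, defines $\tau\colon R^0(X)\to R^{-1}(\LL X)$. We construct an explicit isomorphism $\Phi$ from $R^{-1}(\LL X)$ to the graded Brauer group of $\LL X$.

To state the cohomological formulas, let $\ev\colon\LL X\times S^1\to X$ be the evaluation map and $\ev_0$ the evaluation at the base point. Put
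\[
 w_i=\ev_0^*w_i(V),\qquad \kappa=\tau(w_1(V)),\qquad \vartheta=\tau(w_2(V))+\kappa w_1 .
\]
Let $N$ be the real line bundle on $\LL X$ with $w_1(N)=\vartheta$, and view $\kappa$ as a function with values in $\{0,1\}$. We will see that the virtual bundle
\[
 \widehat V=\ev^*V-\ev_0^*V-(\Mo-1)\otimes(N-1+\kappa)
\]
on $\LL X\times S^1$ is always spin. Writing $\lambda=\frac12p_1$, we may therefore define
\[
 \SC(V)=\int_{S^1}\lambda(\widehat V)\in H^3(\LL X,\Z).
\]

\begin{Maintheorem}\label{Main}
Let $V$ be any Euclidean vector bundle of rank $d\geq1$ over a manifold $X$. Then $[\A_V]=\Phi(\tau[V])$. Explicitly,
\begin{align*}
 \kind(\A_V)&=d+\kappa, & \oclass(\A_V)&=\vartheta+w_1, & \DD(\A_V)&=\SC(V)+\beta(w_2+w_1\vartheta),\\
 \kind(\A_V^{\Mo})&=\kappa, & \oclass(\A_V^{\Mo})&=\vartheta, & \DD(\A_V^{\Mo})&=\SC(V).
\end{align*}
Moreover, $2\cdot\SC(V)=\tau(p_1(V))$, and $\SC(V)=\tau(\lambda(V))$ if $V$ is spin.
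\end{Maintheorem}

This contains \eqref{Old} and its refinements in \cite[Sections~4.3 and~4.4]{L1}. In general, $\DD(\A_V)$ is not the transgression of any ordinary cohomology class on $X$ (Example~\ref{ExCP}).

We deduce the main theorem from a formula in which the circle is allowed to vary. Let $\pi\colon M\to B$ be a bundle of circles, with fiberwise orientation line $o\to B$. A Euclidean vector bundle $E\to M$ gives a Clifford algebra bundle $\A(E)$ on $B$. Orientation reversals act anti-linearly on it, so its class lies in a twisted graded Brauer group $\GBr(B,o)$. The isomorphism $\Phi$ extends to this setting.

\begin{Theorem}\label{Families}
For every bundle of circles $\pi\colon M\to B$ and every Euclidean vector bundle $E\to M$,
\[
 [\A(E)]=\Phi(\pi_![E])\quad\text{in }\GBr(B,o).
\]
\end{Theorem}

A \emph{spinor bundle} for $\A_V$ is a bundle $\mathcal S$ of super Hilbert spaces with an isomorphism $\A_V\cong\B(\mathcal S)$. Let $G\subseteq\OO(2)$ be a closed subgroup, acting on $\LL X$ by reparametrization. We call $\mathcal S$ \emph{equivariant} if the action on $\A_V$ is induced by a continuous action on $\mathcal S$ by even operators, unitary for rotations and anti-unitary for reflections. Let $\tau_G$ denote transgression to the homotopy quotient $\LL X_{hG}$.

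\begin{Theorem}\label{Equivariant}
The bundle $\A_V$ has a $G$-equivariant spinor bundle if and only if $\tau_G[V]=0$. If $G$ contains a reflection, this is the case if and only if $8$ divides $d$, the bundle $V$ is spin, and $\tau_G(\lambda(V))=0$ in $H^3(\LL X_{hG},\Z_o)$.
\end{Theorem}

Thus reflection symmetry forces the spin condition, which the mere existence of a spinor bundle does not. It does not force the string condition (Example~\ref{ExHyp}). For that one needs a fusion product, as in \cite{L2}.

The theory $R$ and its relation to twistings of $K$- and $KR$-theory are due to Distler, Freed and Moore \cite{DFM,F1}; see also \cite{BLM}. In particular, we do not claim as new that the source and target of $\Phi$ are abstractly isomorphic, and our normal form for $R^{-1}$ follows \cite[Section~1.1]{DFM}. One dimension lower, anomalies of fermions are described by $ko$-theoretic transgression in \cite{F2}, and the finite-dimensional Clifford functor is interpreted as a Postnikov truncation in \cite{Aretz}. That Fock space obstructions are governed by a families index is a theme of \cite{CMM}. Clifford and Fock bundles on loop space, and equivariance questions for spin bundles, are studied in \cite{Ambler,KW,McL}. From \cite{L1} we take the construction of the algebras and the computation for spin bundles over a fixed circle. The rest of the proof is a reduction to that case.

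\section{Twisted bundles of super factors}

All base spaces are paracompact, locally contractible and of CW homotopy type. A virtual bundle is a formal difference of Euclidean vector bundles. It is \emph{spin} if $w_1$ and $w_2$ vanish. We often omit pullbacks along projections.

\subsection{The graded Brauer group}

A super factor of type~I is isomorphic to $\B(H)$ for a super Hilbert space $H$ (even kind) or to $\B(H)\stimes\Cl_1$ (odd kind) \cite[Section~2.1]{L1}.

Let $o\to B$ be a Euclidean line bundle, and let $\Z_o\subset o$ be the local system generated by its unit vectors. We regard $\C_o=\R\oplus o$ as a bundle of fields in which the unit vectors of $o$ square to $-1$. An \emph{$o$-twisted super factor bundle} is a bundle of graded $\C_o$-algebras which, wherever $o$ is oriented, is a bundle of type~I super factors in the sense of \cite[Section~2.3]{L1}. It is \emph{neutral} if it is isomorphic to $\B(\mathcal H)$ for a bundle $\mathcal H$ of super Hilbert spaces over $\C_o$. Modulo neutral bundles, twisted super factor bundles form an abelian group $\GBr(B,o)$ under $\stimes$. The inverse is the super opposite.

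We recall the standard description of this group \cite{DK,AS,Mou}. The kind is a homomorphism $\kind\colon\GBr(B,o)\to H^0(B,\Z_2)$. A bundle of even kind is locally of the form $\B(H_a)$, and on a fine enough cover its transition functions are implemented by homogeneous $\C_o$-linear unitaries $U_{ab}$. Their parities define $\oclass\in H^1(B,\Z_2)$. The scalars $U_{ca}U_{bc}U_{ab}$ define
\[
 \DD\in\check H^2\bigl(B,\underline{\U(\C_o)}\bigr)\cong H^3(B,\Z_o).
\]
Both classes vanish if and only if the $U_{ab}$ can be chosen to form a cocycle of even operators, that is, if and only if the bundle is neutral. The class $\oclass$ is additive on bundles of even kind, and $\DD$ is additive on those with $\oclass=0$. Since the unitary group of $\ell^2$ is contractible, every class in $H^3(B,\Z_o)$ is realized by a trivially graded bundle. We obtain a natural injective homomorphism
\begin{equation}\label{Gerbe}
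 \G\colon H^3(B,\Z_o)\longrightarrow\GBr(B,o),\qquad
 \operatorname{im}\G=\{\text{classes of even kind with }\oclass=0\}.
\end{equation}

For a Euclidean vector bundle $W\to B$, let $\Cl(W)$ be its Clifford algebra over $\C_o$, with $v^2=-|v|^2$ and $v^*=-v$. The class $[\Cl(W)]$ is additive in $W$, so it is defined for virtual bundles.

\begin{Lemma}\label{BrauerNormal}
\begin{enumerate}
\item[(i)] We have $[\Cl(W\otimes o)]=-[\Cl(W)]$.
\item[(ii)] Every element of $\GBr(B,o)$ has the form $[\Cl(N-1+k)]+\G(u)$, with $N$ a real line bundle, $k\colon B\to\{0,1\}$ locally constant and $u\in H^3(B,\Z_o)$. This element is zero only if $k=0$, $N$ is trivial and $u=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $e_v$ be exterior multiplication by $v$ on $\Lambda W\otimes\C_o$. Let $v\in W$ act by $e_v-e_v^*$, and let $v\otimes s\in W\otimes o$ act by $s(e_v+e_v^*)$. This identifies $\Cl(W\oplus W\otimes o)$ with the neutral bundle $\mathrm{End}(\Lambda W\otimes\C_o)$.

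(ii) The class $[\Cl(N-1)]$ is represented by $\Cl(N)\stimes\Cl_1^{\mathrm{op}}$, which has even kind. A sign change in $N$ is implemented by the odd generator of the second factor, so the orientation class is $w_1(N)$. Both claims now follow from \eqref{Gerbe}.
\end{proof}

If $o$ is trivial, one defines $\oclass$ and $\DD$ for bundles of odd kind by tensoring with $\Cl_1$. Then $\kind$ and $\oclass$ are additive, and by \cite{DK} and \cite[Section~2.3]{L1},
\begin{gather}
 \DD(\A\stimes\A')=\DD(\A)+\DD(\A')+\beta\bigl(\oclass(\A)\,\oclass(\A')\bigr),\label{Tensor}\\
 (\kind,\oclass,\DD)(\Cl(W))=\bigl(\operatorname{rk}W,\ w_1(W),\ \beta w_2(W)\bigr).\label{Finite}
\end{gather}
For non-trivially graded, properly infinite fibers, the three classes determine the bundle up to isomorphism \cite[Section~2.3]{L1}.

\subsection{Truncated real $K$-theory}

The spectrum $R$ has homotopy groups $\Z,\Z_2,\Z_2,0,\Z$ in degrees $0,\dots,4$, and its zeroth space is $\Z\times BO[0,4]$, where brackets denote Postnikov sections. The rank and $w_1,\dots,w_4$ are defined on $R^0(Y)$. The top homotopy group gives a map of spectra $\iota\colon\Sigma^4H\Z\to R$.

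\begin{Lemma}\label{Iota}
The map $\iota\colon H^4(Y,\Z)\to R^0(Y)$ is injective. Its image consists of the classes with vanishing rank, $w_1$ and $w_2$. For a spin virtual bundle $E$ of rank zero, $[E]=\iota(\lambda(E))$.
\end{Lemma}

\begin{proof}
The last two statements come from the fibration $K(\Z,4)\to BO[0,4]\to BO[0,2]$ and the fact that $\lambda$ generates $H^4(B\Spin,\Z)$; this fixes the sign of $\iota$. For injectivity it suffices that the connecting map $\Omega BO[0,2]\to K(\Z,4)$ is null-homotopic. It becomes so when composed with $\OO\to\Omega BO[0,2]\simeq\Z_2\times\RP^\infty$. The latter map has a homotopy section, given on the non-identity component by the reflections and on the other by a translate of them.
\end{proof}

Let $S^o=P(o\oplus\R)$. This is a bundle of circles over $B$ with two sections, $0=[0:1]$ and $\infty=[1:0]$. Collapsing the second gives the Thom space $B^o$. We put
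\[
 R^{-o}(B)=\widetilde R^0(B^o)=\ker\bigl(\infty^*\colon R^0(S^o)\to R^0(B)\bigr),
\]
which is $R^{-1}(B)$ if $o$ is trivial. By the Thom isomorphism, $\iota$ gives an injection $H^3(B,\Z_o)\to R^{-o}(B)$, which we also call $\iota$.

The tautological line bundle $\ell\to S^o$ is a M\"obius bundle on each fiber. It restricts to $\R$ along $0$ and to $o$ along $\infty$. For a virtual bundle $W$ on $B$, put
\[
 \eta W=(\ell-o)\otimes W .
\]
This virtual bundle on $S^o$ has a class $[\eta W]\in R^{-o}(B)$.

\begin{Lemma}\label{RNormal}
Every element of $R^{-o}(B)$ has the form $[\eta(N-1+k)]+\iota(u)$, with $N$, $k$, $u$ as in Lemma~\ref{BrauerNormal}.
\end{Lemma}

\begin{proof}
Let $U\in H^1(S^o,\Z_2)$ be the Thom class and $a=w_1(o)$, so that $w_1(\ell)=a+U$. For a line bundle $N$ with $w_1(N)=x$,
\[
 w(\eta N)=\frac{1+x+a+U}{1+x+a}=1+U+U(x+a)+\cdots .
\]
Hence $w_1(\eta1)=U$ and $w(\eta(N-1))=1+Ux+\cdots$. The Stiefel--Whitney classes of an element of $R^{-o}(B)$ are multiples of $U$, and its rank is zero. So we can remove $w_1$ by subtracting $[\eta k]$, and then $w_2$ by subtracting $[\eta(N-1)]$. Now apply Lemma~\ref{Iota}.
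\end{proof}

\subsection{Integration along circles}

By a \emph{bundle of circles} $\pi\colon M\to B$ we mean a bundle with fiber $S^1$ and structure group $\OO(2)$. Every smooth circle bundle has such a reduction, since $\OO(2)\simeq\mathrm{Diff}(S^1)$. Let $o$ be the line bundle of rotation invariant vertical vector fields. The vertical tangent bundle is $\pi^*o$. The fiberwise Atiyah dual of $\pi$, suspended by $o$, is therefore a stable map $B^o\to M_+$, the Pontrjagin--Thom map \cite{MS}. It induces natural homomorphisms
\[
 \pi_!\colon R^0(M)\to R^{-o}(B),\qquad \pi_!\colon H^k(M,\Z)\to H^{k-1}(B,\Z_o).
\]
The second is the usual integration along the fiber, and $\pi_!\iota=\iota\pi_!$.

\begin{Lemma}\label{Push}
Let $M=S^o$. Then $\pi_!$ is the identity on $R^{-o}(B)\subset R^0(S^o)$, and $\pi_![\pi^*W]=[\eta W]$ for every virtual bundle $W$ on $B$.
\end{Lemma}

\begin{proof}
Up to suspension by $o$, the collapse map $M_+\to B^o$ is fiberwise dual to the section $0$. So the composite $B^o\to M_+\to B^o$ is dual to $\pi\circ0=\mathrm{id}$. This gives the first claim.

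In $ko$-theory, $\pi_!$ is linear over $ko^0(B)$. It thus suffices to prove that $\pi_!(1)=\ell-o$ in $\widetilde{ko}{}^0(B^o)$, and we may take $B=\RP^\infty$ with the universal line bundle. The double cover $S(o)$ is then contractible, so the zero section $B\to B^o$ is a homotopy equivalence. We compare the two classes there. The class $\ell-o$ restricts to $1-o$. The composite $B_+\to B^o\to M_+$ is the Becker--Gottlieb transfer, which is additive for fiberwise decompositions \cite{BS}. The bundle $S^o$ is the union of two disc bundles along $S(o)$. The transfer of $1$ is $1$ for a disc bundle and $1+o$ for $S(o)$. Hence $\pi_!(1)$ restricts to $1+1-(1+o)=1-o$ as well.
\end{proof}

\section{Clifford von Neumann algebras of bundles of circles}

\subsection{Definition of the bundle}

Every Euclidean vector bundle on $S^1$ is isomorphic to some $F=\R^a\oplus\Mo^b$. Give $F$ its flat connection. Let $H=L^2(S^1,F)$, let $K\subset H$ be the space of parallel sections, and let $L\subset H_\C$ be the closed span of the Fourier modes of positive frequency. Then $H_\C=K_\C\oplus L\oplus\overline L$. The completion of the Clifford algebra determined by the sub-Lagrangian $L$ is
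\begin{equation}\label{Model}
 A(F)=\Cl(K)\stimes\B(\Lambda L).
\end{equation}
By \cite[Section~3]{L1}, the group $\OO_{\mathrm{res}}(H)$ of orthogonal maps whose commutator with the projection onto $L$ is Hilbert--Schmidt acts continuously on $A(F)$.

Let $\Iso(F)$ be the group of smooth isometries of $F$ that cover an element of $\OO(2)$. It acts on the real Clifford algebra of $H$. We extend this action linearly for elements covering rotations and anti-linearly for those covering reflections. The result is a continuous action on $A(F)$, for the following reason.

The group $\Iso(F)$ is the product of the gauge group and the compact subgroup $C$ preserving the connection. On the double cover of $S^1$, the bundle $F$ becomes trivial and gauge transformations become smooth loops in $\OO(a+b)$. There $H_\C$ is a subspace of $L^2(S^1,\C^{a+b})$, invariant under these loops and under the projection onto positive frequencies. So the gauge group maps continuously to $\OO_{\mathrm{res}}(H)$, by \cite[Proposition~6.3.1]{PS}. The group $C$ preserves both $K$ and $L$, because reflection and complex conjugation each reverse the sign of the frequency. Hence $C$ acts on $\Cl(K)$, and it acts strongly continuously on $\Lambda L$ by even unitaries and anti-unitaries.

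Let $\pi\colon M\to B$ be a bundle of circles. Vector bundles $E\to M$ are understood to be smooth along the fibers. That is, over each component of $B$, the pair $(M,E)$ is associated to a principal $\Iso(F)$-bundle for some $F$. We define $\A(E)$ as the associated bundle with fiber $A(F)$. It is an $o$-twisted super factor bundle, natural under base change. Since $\A(E\oplus E')\cong\A(E)\stimes\A(E')$, the class $[\A(E)]$ is defined for virtual bundles. For $M=\LL X\times S^1$, we put $\A_V=\A(\ev^*V)$ and $\A_V^{\Mo}=\A(\ev^*V\otimes\Mo)$. For oriented $X$ and $V=TX$, these are the bundles of \cite{L1}.

\begin{Lemma}\label{Flat}
Let $W$ be a virtual bundle on $B$.
\begin{enumerate}
\item[(i)] We have $[\A(\pi^*W)]=[\Cl(W)]$.
\item[(ii)] If $\ell\to M$ is a line bundle that is non-trivial on every fiber, then $[\A(\pi^*W\otimes\ell)]=0$.
\item[(iii)] If $M=S^o$, then $[\A(\eta W)]=[\Cl(W)]$.
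\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $W$ is an actual bundle. In (i) and (ii), the structure group reduces to $C$. So the second factor of \eqref{Model} gives a neutral bundle. The bundle of parallel sections is $W$ in case (i) and zero in case (ii). These two cases and Lemma~\ref{BrauerNormal}(i) give $[\A(\eta W)]=-[\Cl(W\otimes o)]=[\Cl(W)]$.
\end{proof}

\subsection{The spin case}

We use the following result. Our sign conventions for $\DD$ and for fiber integration are those for which it holds.

\begin{Theorem}[Ludewig {\cite[Section~4.3 and Proposition~A.1]{L1}}]\label{Input}
Let $d\geq5$, and let $E$ be the universal spin bundle of rank $d$ over $B\LL\Spin(d)\times S^1$. Then $\DD(\A(E))=\int_{S^1}\lambda(E)$.
\end{Theorem}

\begin{Proposition}\label{SpinCase}
Let $\pi\colon M\to B$ be a bundle of circles, and let $E$ be a spin virtual bundle of rank zero on $M$. Then $[\A(E)]=\G(\pi_!\lambda(E))$.
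\end{Proposition}

\begin{proof}
We may assume $B$ connected. Write $E=E_1-E_2=(E_1+3E_2)-4E_2$. Since $w(4E_2)=w(E_2)^4$, both terms on the right are spin. After adding trivial summands, they have the same even rank $d\geq6$. By additivity, it suffices to show that
\[
 \delta=[\A(E')]-[\A(\R^d)]-\G(\pi_!\lambda(E'))
\]
vanishes for every spin vector bundle $E'\to M$ of rank $d$.

Choose a spin structure on $E'$. As $\Spin(d)$ is connected, the spin frame bundle is trivial over each circle. So the family has structure group $\LL\Spin(d)\rtimes\OO(2)$, and we may take $B$ to be the classifying space of this group. There is a fibration
\[
 B\LL\Spin(d)\xrightarrow{\ j\ }B\xrightarrow{\ p\ }B\OO(2).
\]
It has a section $s$, over which $E'$ is trivial. Thus $s^*\delta=0$.

The fiber is $2$-connected, so $s$ is an isomorphism on $\pi_0$ and $\pi_1$. Hence $\delta$ has even kind and vanishing orientation class. By \eqref{Gerbe}, $\delta=\G(u)$ with $s^*u=0$. Theorem~\ref{Input} gives $j^*u=0$. By the Serre spectral sequence, $u=p^*v$ for some $v\in H^3(B\OO(2),\Z_o)$. Finally $v=s^*u=0$.
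\end{proof}

\subsection{The isomorphism $\Phi$}

\begin{Proposition}\label{Phi}
There is a unique homomorphism $\Phi\colon R^{-o}(B)\to\GBr(B,o)$ such that
\[
 \Phi([\eta W])=[\Cl(W)],\qquad \Phi(\iota(u))=\G(u)
\]
for all virtual bundles $W$ on $B$ and all $u\in H^3(B,\Z_o)$. It is a natural isomorphism.
\end{Proposition}

\begin{proof}
Consider the two homomorphisms
\[
 \alpha(W,u)=[\eta W]+\iota(u),\qquad \alpha'(W,u)=[\Cl(W)]+\G(u).
\]
They are surjective by Lemmas~\ref{RNormal} and~\ref{BrauerNormal}. Suppose that $\alpha(W,u)=0$. By Lemma~\ref{Iota}, the virtual bundle $\eta W$ on $S^o$ is spin, and $\lambda(\eta W)$ is the image of $-u$ under the Thom isomorphism. So $\pi_!\lambda(\eta W)=-u$. Lemma~\ref{Flat}(iii) and Proposition~\ref{SpinCase} give
\[
 [\Cl(W)]=[\A(\eta W)]=-\G(u),
\]
that is, $\alpha'(W,u)=0$. Hence $\alpha'=\Phi\circ\alpha$ for a unique homomorphism $\Phi$, which is natural and surjective. Every element of its source is of the form $\alpha(N-1+k,u)$. So $\Phi$ is injective by Lemma~\ref{BrauerNormal}(ii).
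\end{proof}

\subsection{Proof of the formula for families}

\begin{proof}[Proof of Theorem~\ref{Families}]
The difference $\delta(E)=[\A(E)]-\Phi(\pi_![E])$ is additive in $E$ and natural under base change. We show that it vanishes.

Suppose first that $\pi$ has a section. This reduces the structure group to $\OO(1)$, so $M\cong S^o$. Let $E_\infty$ be the restriction of $E$ to the section $\infty$. By Lemma~\ref{RNormal}, there is a virtual bundle $W$ on $B$ such that
\[
 E'=E-\pi^*E_\infty-\eta W
\]
is spin of rank zero. By Lemmas~\ref{Push} and~\ref{Flat} and the definition of $\Phi$, we have $\delta(\pi^*E_\infty)=0$ and $\delta(\eta W)=0$. Moreover, $\pi_![E']=\iota(\pi_!\lambda(E'))$, so $\delta(E')=0$ by Proposition~\ref{SpinCase}. Thus $\delta(E)=0$.

Now let $\pi$ be arbitrary. Since $\delta(E)=\delta(E\oplus\R^3)-\delta(\R^3)$, we may assume that $E$ has rank $d\geq3$. We may also pass to the universal family over $B=B\Iso(F)$. Evaluation at a point maps the gauge group of $F$ to $\OO(d)$, with fiber homotopy equivalent to $\Omega\OO(d)$. As $\pi_1\OO(d)$ is finite, $\Iso(F)$ has finitely many components. Therefore
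\begin{equation}\label{H1}
 H^1(B,\Z)=0 .
\end{equation}

The pullback of our family along $\pi\colon M\to B$ has the diagonal as a section. By the first case, $\pi^*\delta(E)=0$. The fibers of $\pi$ are connected, so $\pi^*$ is injective on $H^0(B,\Z_2)$ and $H^1(B,\Z_2)$. By \eqref{Gerbe}, $\delta(E)=\G(u)$ with $\pi^*u=0$. The Gysin sequence, with Euler class $e\in H^2(B,\Z_o)$, reads
\begin{equation}\label{Gysin}
 H^1(B,\Z)\xrightarrow{\ \smile e\ }H^3(B,\Z_o)\xrightarrow{\ \pi^*\ }H^3(M,\Z_o).
\end{equation}
Together with \eqref{H1}, it gives $u=0$.
\end{proof}

\section{The loop space Clifford algebra bundle}

\subsection{The loop spin class}

We work with an arbitrary Euclidean vector bundle $E$ of rank $d$ over a product $B\times S^1$. The case of loop space is $E=\ev^*V$. We identify $B\times S^1$ with $S^o$ for trivial $o$, so that the base point is $\infty$ and $\eta W=(\Mo-1)\otimes W$.

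Let $E_0$ be the restriction of $E$ to the base point. Write $w_i=w_i(E_0)$ and $\dot w_i=\int_{S^1}w_i(E)$, and let $w$ and $\dot w$ be the total classes. As in the introduction, put
\[
 \kappa=\dot w_1,\qquad \vartheta=\dot w_2+\kappa w_1,\qquad \widehat E=E-E_0-\eta(N-1+\kappa),
\]
where $N$ is the line bundle with $w_1(N)=\vartheta$.

\begin{Lemma}\label{LoopSpin}
The virtual bundle $\widehat E$ is spin of rank zero. The class $\SC=\int_{S^1}\lambda(\widehat E)$ satisfies $2\cdot\SC=\int_{S^1}p_1(E)$, and its reduction modulo $2$ is
\[
 \dot w_4+w_1\dot w_3+(w_1^2+w_2)\dot w_2+(w_1^3+w_3)\dot w_1+\vartheta^3 .
\]
\end{Lemma}

\begin{proof}
Let $t=w_1(\Mo)$, so that $t^2=0$ and $w(E)=w+t\dot w$. The Whitney formula gives
\[
 w(\widehat E)=1+t\Bigl(\frac{\dot w}{w}+\frac1{1+\vartheta}+1+\kappa\Bigr).
\]
We have $w^{-1}=1+w_1+(w_1^2+w_2)+(w_1^3+w_3)+\cdots$. So the bracket vanishes in degrees zero and one, and $\widehat E$ is spin. Since $\lambda\equiv w_4$ modulo $2$, the reduction of $\SC$ is the degree three part of the bracket, which is the stated class.

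The complexification of $\Mo$ is trivial, so $E_\C=(E_0)_\C+\widehat E_\C$. Also $c_1(\widehat E_\C)=\beta w_1(\widehat E)=0$. The Whitney formula for $c_2$ then gives $p_1(E)=p_1(E_0)+2\lambda(\widehat E)$. The class $p_1(E_0)$ is pulled back from $B$, so its integral vanishes.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Main Theorem~\ref{Main}]
The formula $[\A_V]=\Phi(\tau[V])$ is Theorem~\ref{Families} for $\LL X\times S^1$. We prove the explicit formulas for every $E\to B\times S^1$.

Put $\xi=E-E_0=\eta(N-1+\kappa)+\widehat E$. By Lemma~\ref{Flat}(iii) and Proposition~\ref{SpinCase},
\[
 [\A(\xi)]=[\Cl(N-1+\kappa)]+\G(\SC).
\]
By \eqref{Tensor} and \eqref{Finite}, this class has invariants $(\kappa,\vartheta,\SC)$. Next,
\begin{equation}\label{RNS}
 [\A(E)]=[\Cl(E_0)]+[\A(\xi)].
\end{equation}
So the same two formulas show that $\A(E)$ has invariants
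\[
 \bigl(d+\kappa,\ w_1+\vartheta,\ \SC+\beta w_2+\beta(w_1\vartheta)\bigr).
\]

For the twisted bundle, write $E\otimes\Mo=E_0\otimes\Mo+\xi+(\Mo-1)\otimes\xi$. The first term contributes nothing, by Lemma~\ref{Flat}(ii). In $ko$-theory, both $\Mo-1$ and $\xi$ vanish over $B\times I$ for every proper arc $I\subset S^1$. Two open arcs cover the circle, so the product of these two classes is zero. Theorem~\ref{Families} now gives $[\A(E\otimes\Mo)]=[\A(\xi)]$.

The identity $2\cdot\SC(V)=\tau(p_1(V))$ is part of Lemma~\ref{LoopSpin}. If $V$ is spin, then $\kappa=0$ and $\vartheta=0$. Thus $\widehat V=\ev^*V-\ev_0^*V$, and $\SC(V)=\tau(\lambda(V))$.
\end{proof}

In particular, \eqref{RNS} says that $\A_V$ is Morita equivalent to $\Cl(\ev_0^*V)\stimes\A_V^{\Mo}$.

\begin{Corollary}\label{Cor}
\begin{enumerate}
\item[(i)] For every oriented bundle of circles $\pi\colon M\to B$ and every $E\to M$, we have $2\cdot\DD(\A(E))=\pi_!p_1(E)$.
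\item[(ii)] Let $V$ be oriented, and let $Q$ be a complex line bundle on $X$ such that $c=c_1(Q)$ reduces to $w_2(V)$. Then
\[
 \DD(\A_V)=\DD(\A_V^{\Mo})=\tau\bigl(\lambda(V-Q_\R)\bigr)+\ev_0^*c\smile\tau(c).
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Neither side changes when a trivial bundle is added to $E$. So we may pass to the universal oriented family in some rank $d\geq3$, whose base satisfies \eqref{H1}. By \eqref{Gysin}, it suffices to check the identity after pullback to $M$. There the family is a product, and the identity was just proved.

(ii) The two classes agree, since $w_1=0$ and $\beta w_2=0$. As $V-Q_\R$ is spin, Proposition~\ref{SpinCase} and \eqref{Tensor} reduce the formula to the case $V=Q_\R$. The universal base for that case is $\LL\CP^\infty\simeq\CP^\infty\times S^1$, whose cohomology is torsion free. There $2\cdot\SC=\tau(c^2)=2\,\ev_0^*c\smile\tau(c)$.
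\end{proof}

Part (ii) applies to all oriented manifolds of dimension at most four, since these are spin$^c$.

\begin{Example}\label{ExCP}
Let $X=\CP^2$, with hyperplane class $x$. The map $\LL\CP^2\to\LL\CP^\infty$ is $4$-connected, so $H^3(\LL X,\Z)$ is infinite cyclic on $g=\ev_0^*x\smile\tau(x)$. Since $p_1(X)=3x^2$ and $\tau(x^2)=2g$, we get $\DD(\A_{TX})=3g$. This class is not in the image of $\tau\colon H^4(X,\Z)\to H^3(\LL X,\Z)$.
\end{Example}

\begin{Example}\label{ExRP}
Let $X=\RP^n$ with $n\geq2$, and let $P$ be the tautological line bundle, so that $TX+1=(n+1)P$. By Lemma~\ref{Flat}, $[\A_P]$ equals $[\Cl(\ev_0^*P)]$ on the contractible loops and zero on the other component. By \eqref{Tensor}, $2[\A_P]=0$.

Let $n$ be even. Then $\A_{TX}$ has different kinds on the two components. On the contractible loops its orientation class is $\ev_0^*w_1(P)\neq0$. On the other hand $\tau(w_2(X))=0$, because $w_2(X)$ is a square. So \eqref{Old} fails.

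Let $n$ be odd. Then $[\A_{TX}]=[\Cl_1]$. In particular, the loop space of the $8$-manifold $\RP^5\times S^3$ has a spinor bundle, although this manifold is not spin.
\end{Example}

\subsection{Equivariant spinor bundles}

Let $G\subseteq\OO(2)$ be a closed subgroup. The evaluation map is invariant under the diagonal action of $G$ on $\LL X\times S^1$. We obtain a bundle of circles and a map
\[
 \pi\colon(\LL X\times S^1)_{hG}\to\LL X_{hG},\qquad \ev\colon(\LL X\times S^1)_{hG}\to X,
\]
and we define $\tau_G=\pi_!\circ\ev^*$. The Clifford algebra bundle of $\ev^*V$ is the homotopy quotient $(\A_V)_{hG}$. The next lemma is the argument of \cite[Section~6]{AS}, applied in our setting.

\begin{Lemma}\label{Genuine}
The bundle $\A_V$ has a $G$-equivariant spinor bundle if and only if $[(\A_V)_{hG}]=0$.
\end{Lemma}

\begin{proof}
The homotopy quotient of an equivariant spinor bundle shows that $(\A_V)_{hG}$ is neutral. Conversely, suppose that $[(\A_V)_{hG}]=0$. Then $\A_V$ has even kind.

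Let $Y_p=G^p\times\LL X$ be the nerve of the action. Choose local spinor bundles on $Y_0$, and homogeneous unitaries or anti-unitaries implementing the action locally on $Y_1$. As before, their parities define a class in $H^1(Y_\bullet,\Z_2)$. Their failure to be multiplicative on $Y_2$ defines a class in $H^2(Y_\bullet,\underline{\U(\C_o)})$, where reflections act on the coefficients by conjugation. If both classes vanish, the choices can be corrected so that they glue to an equivariant spinor bundle.

For locally constant coefficients, the cohomology of $Y_\bullet$ is that of $\LL X_{hG}$. Under this identification, the first class is $\oclass((\A_V)_{hG})=0$. The image of the second under the connecting map of $\Z_o\to\underline{o}\to\underline{\U(\C_o)}$ is $\DD((\A_V)_{hG})=0$. It remains to show that $H^2(Y_\bullet,\underline o)=0$, where $\underline o$ is the sheaf of continuous real functions twisted by the determinant. This sheaf is fine on each $Y_p$. So its cohomology is the continuous cohomology of $G$ with values in the twisted functions on $\LL X$. That vanishes in positive degrees, by averaging over $G$.
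\end{proof}

\begin{proof}[Proof of Theorem~\ref{Equivariant}]
The first statement follows from Lemma~\ref{Genuine}, Theorem~\ref{Families} and the injectivity of $\Phi$.

Suppose that $G$ contains a reflection and that $\tau_G[V]=0$. Restrict to the constant loops and to the subgroup generated by the reflection, that is, to $B=X\times\RP^\infty$. There the bundle of circles is $S^o$, and $\ev^*V$ is pulled back from $B$. So $[\eta V]=0$ by Lemma~\ref{Push}. Restricting to the section $0$ gives $[V]=[V\otimes o]$ in $R^0(X\times\RP^\infty)$. With $a=w_1(o)$, it follows that
\[
 \sum_jw_j(V)(1+a)^{d-j}=\sum_jw_j(V)\qquad\text{in degrees at most four}.
\]
Over a point of $X$, this says that $(1+a)^d\equiv1$ modulo $a^5$. Hence $8$ divides $d$. In degree two we then find $w_1(V)\,a=0$, so $w_1(V)=0$. In degree four we find $w_3(V)\,a+w_2(V)\,a^2=0$, because $d-3$ and $\binom{d-2}{2}$ are odd. So $w_2(V)=0$.

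Finally, let $V$ be spin, with $d$ divisible by $8$. The real Clifford algebra of $\R^d$ is then a graded matrix algebra over $\R$, so $[\Cl_d]=0$ in $\GBr(\LL X_{hG},o)$. Lemma~\ref{Flat}(i) and Proposition~\ref{SpinCase} give $[(\A_V)_{hG}]=\G(\tau_G\lambda(V))$. Since $\G$ is injective, the second statement follows.
\end{proof}

By Theorem~\ref{Equivariant}, no spinor bundle on the loop space of $\RP^5\times S^3$ is equivariant under a reflection. Our last example shows that the condition $\tau_G(\lambda(V))=0$ in that theorem cannot be replaced by $\lambda(V)=0$.

\begin{Example}\label{ExHyp}
Let $X$ be a closed oriented hyperbolic $4$-manifold and $G=\OO(2)$. Pulling back from $S^4$ gives a spin bundle $V$ of rank $8$ such that $\lambda(V)$ generates $H^4(X,\Z)$. The constant loops and the closed geodesics form a $G$-invariant subspace of $\LL X$ whose inclusion is a homotopy equivalence. Over the constant loops, $\ev^*\lambda(V)$ is pulled back from the base, so its fiber integral vanishes. The orbit of a closed geodesic is $G/\Z_n$ for a group of rotations $\Z_n$, and $H^3(B\Z_n,\Z)=0$. Hence $\tau_G(\lambda(V))=0$. Thus $\A_V$ has an $\OO(2)$-equivariant spinor bundle, although $V$ has no string structure.
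\end{Example}

\end{document}
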